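\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\dv}{\operatorname{div}}

\title{Sharp Rates for Langevin Monte Carlo\\ under Weak Poincar\'e Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a target with a weak Poincar\'e inequality and an $s$-H\"older gradient, the known R\'enyi guarantee for Langevin Monte Carlo (LMC) takes $dT^{1+1/s}\eps^{-1/s}$ iterations. Here $T\approx\Delta_0B$ is the mixing time of the diffusion, $\Delta_0$ is the initial error, and $B$ is a relaxation time. We lower the exponent of $B$ to $1+\frac1{2+2s}$, that of $1/\eps$ to $\frac1{1+s}$, and that of $\Delta_0$ to $1$, and we prove that all three are optimal for every $s\in(0,1]$. For smooth targets with Poincar\'e constant $B\le d$, we find the complexity in all parameters at once: it is $\tilde\Theta(\Delta_0B^{3/2}\sqrt{d/\eps})$. We also show that a fixed step size is stable over a weak Poincar\'e class only if the class satisfies a Poincar\'e inequality. The obstruction is a ratchet effect, in which discretization creates a spurious drift of speed $h^{1+s}$.
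\end{abstract}

\section{Introduction}
We study the number of steps that Langevin Monte Carlo needs to sample from a density $\pi\propto e^{-V}$ on $\R^d$. With step size $h$ and independent standard Gaussian vectors $\xi_k$, the algorithm is
\begin{equation}
x_{k+1}=x_k-h\nabla V(x_k)+\sqrt{2h}\,\xi_k,\tag{LMC}
\end{equation}
the Euler scheme for the Langevin diffusion
\begin{equation}
\mathrm dX_t=-\nabla V(X_t)\D t+\sqrt2\D W_t.\tag{LD}
\end{equation}

Vempala and Wibisono \cite{VW} sought guarantees that use only smoothness and a functional inequality, and gave one under a log-Sobolev inequality. Chewi et al.\ \cite{CELSZ} reached the Poincar\'e inequality (PI). Mousavi-Hosseini, Farghly, He, Balasubramanian and Erdogdu \cite{MFHBE} reached weak Poincar\'e inequalities (WPI), which cover heavy tails. If $\nabla V$ is $s$-H\"older and the diffusion mixes in time $T$, their main result \cite[Theorem 4]{MFHBE} uses at least order $dT^{1+1/s}\eps^{-1/s}$ iterations to reach R\'enyi accuracy $\eps$. To our knowledge this is still the best bound under these assumptions.

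For heavy tails, $T$ can be exponential in the initial error, so the power of $T$ governs the cost. The lower bounds of \cite{MFHBE}, however, do not force the step size to shrink as $T$ grows. This leaves a basic question: \emph{how much more expensive is LMC than the diffusion it discretizes?} Our contributions are the following.
\begin{itemize}
\item Write $T\approx\Delta_0B$, where $\Delta_0$ is the initial error and $B$ is the weak Poincar\'e constant at the relevant scale. Theorem~\ref{thm:upper} shows that LMC needs
\[
\tilde O\Big(\Delta_0B\cdot\min\Big\{(d^sB/\eps)^{\frac1{1+s}},\ d^{O(1)}\big[\eps^{-\frac1{1+s}}+(B/\eps)^{\frac1{2+2s}}\big]\Big\}\Big)
\]
iterations. The first entry already improves the known dependence on each of $\Delta_0,B,d,\eps$.
\item Theorem~\ref{thm:lower} gives matching lower bounds. The second entry is optimal in fixed dimension for every $s$. The first is optimal when $s=1$ and $B\le d$. In particular, we obtain the exact exponent of the initial error for the classes with sub-linear and with Cauchy-type tails (Table~\ref{tab}).
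\item The stability of LMC with a fixed step size was left open in \cite{MFHBE}. We show that it holds under a PI and fails over every WPI class with an unbounded rate function.
\end{itemize}

\begin{table}[h]\centering
\begin{tabular}{lll}\hline
Class of targets & Upper bound of \cite{CELSZ,MFHBE} & Complexity (this paper)\\\hline
PI with constant $B\le d$ & $\Delta_0^2B^2d/\eps$ & $\Delta_0B^{3/2}(d/\eps)^{1/2}$\\
PI with constant $B$, fixed $d$ & $\Delta_0^2B^2/\eps$ & $\Delta_0B\,[\eps^{-1/2}+(B/\eps)^{1/4}]$\\
Sub-linear of order $\alpha$, fixed $d,\eps$ & $\Delta_0^{4/\alpha-2}$ & $\Delta_0^{5/(2\alpha)-3/2}$\\
Cauchy-type of order $\nu$, fixed $d,\eps$ & $\exp(4(2q-1)\Delta_0/\nu)$ & $\exp(5q\Delta_0/(2\nu))$\\\hline
\end{tabular}
\caption{Iterations of LMC for R\'enyi divergence of order $q$ when $s=1$, up to logarithmic factors.}\label{tab}
\end{table}

\noindent\textbf{More related work.}
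For smooth strongly log-concave targets, Pedrotti and Whalley \cite{PW} proved a Wasserstein bias of order $h\sqrt d$ without third derivatives. Our Proposition~\ref{prop:op} gives this order in R\'enyi divergence and without convexity. Xin and Zhang \cite{XZ} obtained a near-linear Wasserstein bias for a Moreau--Yosida variant, again under strong convexity. Like us, they write the stationary residual in divergence form and put derivatives on the test function. For bounded $s$-H\"older drifts on a fixed time horizon, the weak order $(1+s)/2$ of the Euler scheme is due to Holland \cite{Hol} and Fitoussi and Menozzi \cite{FM}. Our concern is the dependence on the horizon and on the dimension.

Correcting an invariant measure in powers of $h$ is classical for smooth potentials \cite{TT,DF}. Here it has to be done with $1+s$ derivatives. Our main hard instance is a version of the flashing ratchet from physics \cite{Rei}. It is unrelated to the transience caused by superlinear drifts \cite{RT}, since its drift is bounded. Proximal samplers for heavy tails are studied in \cite{HMBE}; all our results concern LMC itself.

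\medskip\noindent\textbf{Notation.}
We write $b=-\nabla V$, $\cL=\Delta+b\cdot\nabla$ and $P_t=e^{t\cL}$. Let $Q_t(x,\cdot)=N(x+tb(x),2tI)$, so that $Q=Q_h$ is the kernel of LMC, and let $\mu_k=\mu_0Q^k$. Norms $\|\cdot\|_p$, pairings $\langle\cdot,\cdot\rangle$ and the adjoint $Q^*$ refer to $\pi$, and $|\cdot|$ is the Euclidean or Frobenius norm. The R\'enyi divergence is $R_q(\mu\|\pi)=\frac1{q-1}\ln\|\mu/\pi\|_q^q$. Constants $C,c>0$ depend only on $s$ unless stated otherwise. The symbols $\tilde O,\tilde\Theta$ hide logarithms and the dependence on $s$ and on the R\'enyi orders.

\section{Weak Poincar\'e Inequalities and Convergence of the Diffusion}\label{sec:diff}
Following R\"ockner and Wang \cite{RW}, we say that $\pi$ satisfies a WPI with a non-increasing rate function $\beta$ if, for all smooth $g$ and all $r>0$,
\begin{equation}\label{wpi}
\var_\pi(g)\le\beta(r)\|\nabla g\|_2^2+r\osc(g)^2,\qquad \osc(g)=\sup g-\inf g.\tag{WPI}
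\end{equation}
A PI is the case of constant $\beta$. We use \eqref{wpi} only through the next lemma. Its first part is a standard truncation (cf.\ \cite{Zitt}).

\begin{lemma}\label{lem:wpi}
Assume \eqref{wpi}, and let $B\ge\beta(r)$. For $u>2$,
\begin{equation}\label{eq:wpiu}
\var_\pi(g)\le2B\|\nabla g\|_2^2+10r^{1-2/u}\|g\|_u^2.
\end{equation}
If $\pi(g)=0$ and $2\le a<q'<\infty$, then
\begin{equation}\label{eq:decay}
\|P_tg\|_a\le e^{-t/(2aB)}\|g\|_a+5r^{1/a-1/q'}\|g\|_{q'}.
\end{equation}
Under a PI with constant $B$, both bounds hold without their last terms.
\end{lemma}

\section{Langevin Monte Carlo under a Weak Poincar\'e Inequality}\label{sec:lmc}
From now on we assume that, for some $s\in(0,1]$,
\begin{equation}\label{holder}
|\nabla V(x)-\nabla V(y)|\le|x-y|^s\qquad\text{for all }x,y.\tag{$s$-H\"older}
\end{equation}
A general H\"older constant $L$ reduces to this case by a dilation, which multiplies $h$ and $\beta$ by $L^{2/(1+s)}$.

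\begin{theorem}\label{thm:upper}
There are constants $C_0,C_1$, depending only on $s$, for which the following holds. Assume \eqref{wpi} and \eqref{holder}. Let $2\le q<q'<\infty$, $\eps\in(0,\frac12]$ and $R_{q'}(\mu_0\|\pi)\le\Delta_0$. Put
\[
r_*=\Big(\frac{\eps}{(C_0qe^{\Delta_0})^q}\Big)^{\frac{q'}{q'-q}},\qquad B=1\vee\beta(r_*),\qquad T=C_0q^2B\Big(\Delta_0+\ln\frac q\eps\Big),
\]
\[
h_1=\Big(\frac\eps{d^sB}\Big)^{\frac1{1+s}},\qquad h_2=d^{-C_1}\min\Big\{\eps^{\frac1{1+s}},\Big(\frac\eps B\Big)^{\frac1{2+2s}}\Big\}.
\]
If $h\le(q'\ln(2dB/\eps))^{-C_1}\max\{h_1,h_2\}$, then $R_q(\mu_N\|\pi)\le\eps$ whenever $T\le Nh\le4T$.

If $\pi$ satisfies a PI with constant $B\ge1$, one may take $q'=q$, and the conclusion holds for all $N\ge T/h$.
\end{theorem}

The theorem involves no moment, median radius or modified target. If $R_\infty(\mu_0\|\pi)\le\Delta_0$, set $r_\infty=\eps(C_0qe^{\Delta_0})^{-q}$ and $q'=q(1+\ln(1/r_\infty))$. Then $r_*=r_\infty/e$, at the cost of a power of $\ln(1/r_\infty)$ in the step size. So $\beta$ is evaluated at scale $\eps e^{-q\Delta_0}$, as for the diffusion, in place of the scale $\eps e^{-(2q-1)\Delta_0}$ in \cite{MFHBE}.

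The two step sizes come from two discretization estimates. Neither uses a functional inequality. The first compares LMC with the diffusion in operator norm.

\begin{proposition}\label{prop:op}
Assume \eqref{holder}, $a\ge2$ and $h\le1/3$. Whenever the right side is at most $1$,
\[
\|(Q^*)^n-P_{nh}\|_{L^a(\pi)\to L^a(\pi)}\le a^Cd^{s/2}h^{(1+s)/2}\ln^2(1/h)\,(1+\sqrt{nh}).
\]
\end{proposition}

The second shows that, for small $h$, the error of order $h^{(1+s)/2}$ only reweights the target and does not accumulate. Let $\cD(g)=\langle g,(I-P_h)g\rangle$.

\begin{proposition}\label{prop:energy}
Assume \eqref{holder}. Let $q'\ge2$, $\Lambda=q'd\ln(1/h)$ and $h\le\min\{1/3,\Lambda^{-C}\}$. There is a probability density $\rho$ with $|\rho/\pi-1|\le\Lambda^Ch^{(1+s)/2}$ such that, for all $a\in[2,q']$ and every $\mu_0$, the ratios $f_k=\mu_k/\rho$ satisfy
\[
\rho(f_{k+1}^a)+c\,\cD(f_{k+1}^{a/2})\le\big(1+\Lambda^Ch\cdot h^{2+2s}\big)\rho(f_k^a).
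\]
\end{proposition}

The growth rate $h^{2+2s}$ is what an extra drift of speed $h^{1+s}$ would cause. Section~\ref{sec:lower} shows that such a drift does occur. The proofs are in Appendix~\ref{app:upper}.

\subsection{Examples}
\paragraph{Sub-linear tails.} Let $V(x)=(1+|x|^2)^{\alpha/2}$ with $\alpha\in(0,1)$. By \cite[Proposition 5]{MFHBE}, one may take $\beta(r)=C_\alpha(d^{2/\alpha}+\ln(1/r)^{2/\alpha})$. From an initialization with $\Delta_0=\tilde O(d)$, the choice $q'=2q$ and the step $h_1$ give $\tilde O(d^{3/\alpha+3/2}\eps^{-1/2})$ iterations. The earlier bound is $\tilde O(d^{4/\alpha+3}\eps^{-1})$.

\paragraph{Cauchy-type tails.} Let $V(x)=\frac{d+\nu}2\ln(1+|x|^2)$. Here $L\le d+\nu$, and $\beta(r)\le C_\nu dr^{-2/\nu}$ for $r\le1$ by \cite[Proposition 7]{MFHBE}. Up to logarithms and powers of $\Delta_0$, the step $h_1$ gives $d^{7/2}e^{3q\Delta_0/\nu}\eps^{-3/\nu-1/2}$ iterations, against $d^5e^{4(2q-1)\Delta_0/\nu}\eps^{-4/\nu-1}$. The step $h_2$ lowers the exponential factor to $e^{5q\Delta_0/(2\nu)}$, with a larger power of $d$.

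\section{Lower Bounds for LMC via a Ratchet}\label{sec:lower}
In this section and in Appendix~\ref{app:lower}, constants may also depend on $q\ge2$.

\begin{definition}
Let $\cP(\beta)$ be the class of targets on $\R^d$ that satisfy \eqref{holder} and \eqref{wpi}. A pair $(h,N)$ is \emph{admissible} if $R_q(\mu_k\|\pi)\le\eps$ for all $N\le k\le2N$, all $\pi\in\cP(\beta)$, and all $\mu_0$ with $R_\infty(\mu_0\|\pi)\le\Delta_0$. The complexity $\mathscr C(\beta,\Delta_0,\eps)$ is the least $N$ in an admissible pair.
\end{definition}

As in Theorem~\ref{thm:upper}, the step size may depend on all parameters of the class. The hard target may depend on the step size.

\begin{theorem}\label{thm:lower}
Suppose that $\beta\ge Cd^{(1-s)/(1+s)}$, $\eps\le c$ and $C\le u\le\Delta_0/2$. Put $r=\eps e^{-q(\Delta_0-u)}$ and $B=\beta(r)$. Every admissible pair satisfies
\[
\text{\rm(a) }Nh\ge cuB,\qquad\text{\rm(b) }h\le C\ln\Big(\frac d\eps\Big)\Big(\frac\eps{d^s}\Big)^{\frac1{1+s}},\qquad\text{\rm(c) }h\le C\Big(\frac{\ln(1/r)}{uB}\Big)^{\frac1{2+2s}}.
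\]
If $\beta\equiv B$ is constant, then also
\[
\text{\rm(d) }h\le C\Big(\frac\eps B\Big)^{\frac1{2+2s}}\ \text{ if }B\ge\frac1\eps,\qquad
\text{\rm(e) }h\le C\sqrt{\frac\eps{d\min\{B,d/\ln d\}}}\ \text{ if }s=1,\ d\ge C.
\]
\end{theorem}

Parts (a)--(c) use only the iterate $k=N$. For (c) and (d) we construct a periodic drift whose mean points inward, while LMC with that drift travels outward at speed of order $h^{1+s}$.

\begin{corollary}\label{cor:sharp}
Let $\beta\ge Cd^{(1-s)/(1+s)}$, $\eps\le c$, $\Delta_0\ge C$ and $\theta=1+\frac1{2+2s}$.
\begin{enumerate}
\item If $s=1$ and $\beta\equiv B\le d$, then $\mathscr C=\tilde\Theta(\Delta_0B^{3/2}\sqrt{d/\eps})$.
\item If $d$ is fixed and $\beta\equiv B$, then $\mathscr C=\tilde\Theta\big(\Delta_0B[\eps^{-1/(1+s)}+(B/\eps)^{1/(2+2s)}]\big)$.
\item If $d,\eps$ are fixed and $\beta(r)\asymp\ln(1/r)^{2/\alpha-2}$ as $r\to0$, then $\mathscr C=\tilde\Theta(\Delta_0^{1+\theta(2/\alpha-2)})$.
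\item If $d,\eps$ are fixed and $\beta(r)\asymp r^{-2/\nu}$ as $r\to0$, then $\ln\mathscr C=2\theta q\Delta_0/\nu+O(\ln\Delta_0)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:upper} with $q'=q$ in items 1 and 2, with $q'=2q$ in item 3, and with $q'=q(1+\ln(1/r_\infty))$ in item 4. For the lower bounds, take $u=\Delta_0/2$ in items 1--3 and $u=C$ in item 4. Combine (a) with (e) for item 1, with (b) and (d) for item 2, and with (c) for items 3 and 4.
\end{proof}

The rate functions in items 3 and 4 are those of sub-linear and Cauchy-type tails \cite{CGGR}. The same construction shows that the restriction $Nh\le4T$ in Theorem~\ref{thm:upper} cannot be dropped without a PI.

\begin{corollary}\label{cor:unstable}
Let $\beta\ge Cd^{(1-s)/(1+s)}$ be unbounded. For every $h\le c$ there is $\pi\in\cP(\beta)$ for which $R_2(\mu_k\|\pi)$ tends to infinity at least linearly in $k$, even from $\mu_0=\pi$.
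\end{corollary}

\section{Conclusion}
We determined, up to logarithms, the cost of LMC over the Poincar\'e, sub-linear and Cauchy-type classes in fixed dimension, and over smooth Poincar\'e classes with $B\le d$. We have not determined the optimal power of $d$ when $B\gg d$ or $s<1$, and we made no attempt to optimize the power in $h_2$. Our lower bounds are worst-case over a class, so particular targets such as the Student distribution may allow larger steps.

\appendix
\section{Proofs of Sections \ref{sec:diff} and \ref{sec:lmc}}\label{app:upper}
We may assume that $V$ is smooth with bounded derivatives of order at least two; no estimate depends on these bounds. Indeed, mollification preserves \eqref{holder}, and $V$ and $\nabla V$ are approximated uniformly. The two terms of \eqref{wpi} change by factors tending to $1$, for which the proofs leave room, and $R_q$ is lower semicontinuous.

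With a large constant $C$, put
\begin{equation}\label{eq:scales}
R^2=Cq'^2hd\ln(1/h),\quad\eta=\sqrt hR^s,\quad A=\{h|b|\le2R\},\quad\cG=\{|b|\le15d+10\ln(1/h)\}.
\end{equation}
In Proposition~\ref{prop:op} we take $q'=a$. The hypotheses of either proposition make $q'h$ and $q'\eta\ln(1/h)$ as small as we wish, so the lemmas of Appendix~\ref{app:aux} apply. We write $X_t$ for the stationary diffusion and $[F]_t=F(X_t)-F(X_0)$. By the spectral theorem, the decomposition $g=g_1+g_2$ with $g_1=P_hg$ satisfies
\begin{equation}\label{eq:split}
h\|\nabla g_1\|_2^2\le\cD(g),\qquad\|g_2\|_2^2\le\cD(g).
\end{equation}

\subsection{Proof of Lemma \ref{lem:wpi}}
Let $g_K$ be $g$ truncated to $[-K,K]$, where $K=r^{-1/u}\|g\|_u$. Then
\[
\var(g)\le2\var(g_K)+2\|g-g_K\|_2^2\le2B\|\nabla g\|_2^2+8rK^2+2K^{2-u}\|g\|_u^u,
\]
which is \eqref{eq:wpiu}. Write $x^{\langle\lambda\rangle}=|x|^\lambda\operatorname{sgn}x$, $g_t=P_tg$ and $G=g_t^{\langle a/2\rangle}$. The elementary inequality $(x^{\langle a/2\rangle}-y^{\langle a/2\rangle})^2\ge\frac12(x-y)(x^{\langle a-1\rangle}-y^{\langle a-1\rangle})$ and $\pi(g_t)=0$ give $\var(G)\ge\frac12\|g_t\|_a^a$. By \eqref{eq:wpiu} with $u=2q'/a$,
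\[
\tfrac{\mathrm d}{\mathrm dt}\|g_t\|_a^a\le-2\|\nabla G\|_2^2\le-\tfrac1{2B}\big(\|g_t\|_a^a-20r^{1-a/q'}\|g\|_{q'}^a\big).
\]
Gr\"onwall's lemma gives \eqref{eq:decay}.\qed

\subsection{Proof of Proposition \ref{prop:op}}
Here $\lesssim$ hides a factor $a^C$, and $p=a/(a-1)$. Fix $\varphi\in C_c^\infty$ with $\|\varphi\|_p=1$.

\paragraph{Step 1: the error of one step.}
Let $\psi=P_u\varphi$, $f\in L^a$ and $F=f1_A$. By Lemma~\ref{lem:step}(iii), replacing $f$ by $F$ changes $\langle f,(P_h-Q)\psi\rangle$ by at most $2h^{10}\|f\|_a$. It\^o's formula for $P_{h-t}\psi$ along the path with frozen drift gives $\langle F,(P_h-Q)\psi\rangle=\int_0^hI_t\D t$, where
\[
I_t=\iint F(x)\,(b(y)-b(x))\cdot v(y)\,Q_t(x,\mathrm dy)\,\pi(\mathrm dx),\qquad v=\nabla P_{h-t}\psi.
\]
We claim that
\begin{equation}\label{eq:It}
|I_t|\lesssim\|f\|_a\big(R^s\|[v]_t\|_p+\eta\|v\|_p\big)+h^{s/2}\|[F]_t\|_a\|v\|_p.
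\end{equation}

First replace $v(y)$ by $v(x)$. With $Z$ as in Lemma~\ref{lem:step}(ii), the error is at most $\E\big[|F(X_0)|Z^{-1}|[b]_t||[v]_t|\big]$. Given $X_0\in A$, the $L^a$ norm of $Z^{-1}|[b]_t|$ is at most $CR^s$, by that lemma and Cauchy--Schwarz. So the error is $\lesssim R^s\|f\|_a\|[v]_t\|_p$.

Next replace $b(y)-b(x)$ by its projection $e(x,y)$ onto the ball of radius $4R^s$. For $x\in A$ the two differ only if the Gaussian increment exceeds $2R$, so this costs at most $\eta\|f\|_a\|v\|_p$. Then replace $Q_t$ by $P_t$. For $x\in A$, Lemma~\ref{lem:step}(ii) gives $\chi^2(P_t(x,\cdot)\|Q_t(x,\cdot))\lesssim\eta^2$. Also $e(x,\cdot)$ is $s$-H\"older with constant $1$, so $e(x,\cdot)\cdot v(x)$ has variance $\lesssim h^s|v(x)|^2$ under either kernel by Lemma~\ref{lem:reg}(iii). The cost is again $\lesssim\eta\|f\|_a\|v\|_p$.

We are left with $\E[F(X_0)\xi]$, where $\xi=e(X_0,X_t)\cdot v(X_0)$. Let $\hat\xi=e(X_t,X_0)\cdot v(X_t)$ be its time reversal. Since $e$ is antisymmetric, $\|\xi+\hat\xi\|_p\le4R^s\|[v]_t\|_p$. By reversibility,
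\begin{equation}\label{eq:sym}
2\E[F(X_0)\xi]=\E[F(X_t)(\xi+\hat\xi)]-\E\big[[F]_t\,\xi\big].
\end{equation}
To bound $\xi$, let $m(X_0)=\E[\xi\mid X_0]$. The variance bound gives $\|\xi-m(X_0)\|_p=\|\hat\xi-m(X_t)\|_p\lesssim h^{s/2}\|v\|_p$. Hence
\[
\|(I+P_t)m\|_p\le\|m(X_0)+m(X_t)\|_p\lesssim h^{s/2}\|v\|_p+R^s\|[v]_t\|_p.
\]
Interpolation between $L^1$ and $L^2$ gives $\|I-P_t\|_{p\to p}\le2^{1-2/a}$, so $\|m\|_p\lesssim\|(I+P_t)m\|_p$. Thus $\|\xi\|_p\lesssim h^{s/2}\|v\|_p+R^s\|[v]_t\|_p$, and \eqref{eq:sym} yields \eqref{eq:It}.

\paragraph{Step 2: summation.}
Let $E_n=\max_{k\le n}\|(Q^*)^k-P_{kh}\|_{a\to a}$ and $n_0=\lfloor1/h\rfloor$. Suppose that $E_{n-1}\le1$ and $\eta\sqrt{nh}\le1$. Take $\|f_0\|_a=1$ and $f_k=(Q^*)^kf_0$, so that $\|f_k\|_a\le2$ for $k<n$. We have
\[
\langle f_n-P_{nh}f_0,\varphi\rangle=\sum_{k<n}\langle f_k,(Q-P_h)P_{(n-1-k)h}\varphi\rangle.
\]
In the $k$-th term, $v=\nabla P_u\varphi$ with $u=(n-k)h-t$. By Lemma~\ref{lem:reg}(ii),
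\[
\|v\|_p\lesssim u^{-1/2},\qquad\|[v]_t\|_p\lesssim\min\{u^{-1/2},\sqrt h(u^{-1}+u^{-1/2})\}.
\]
So the first two terms of \eqref{eq:It} and the errors $h^{10}$ sum to $\lesssim\eta\ln(1/h)(1+\sqrt{nh})$.

For the last term, let $k\ge1$ and $j=k\wedge n_0$. In $L^a$, the function $f_k1_A$ is within $2h^{10}+2E_j$ of $P_{jh}f_{k-j}$. By Lemma~\ref{lem:reg}(i),
\[
\|[f_k1_A]_t\|_a\lesssim(k+1)^{-1/2}+\sqrt h+E_{(n-1)\wedge n_0},
\]
and this is trivial for $k=0$. Multiply by $h^{s/2}\int_0^h\|v\|_p\D t\lesssim h^{(1+s)/2}(n-k)^{-1/2}$ and sum over $k$. For some $K\le a^C$ we obtain
\[
E_n\le K\eta\ln(1/h)(1+\sqrt{nh})+Kh^{s/2}\sqrt{nh}\,E_{(n-1)\wedge n_0}.
\]
We may assume $4Kh^{s/2}\le1$. Induction then gives $E_n\le2K\eta\ln(1/h)(1+\sqrt{nh})$ for as long as this bound is at most $1$.\qed

\subsection{An Almost Invariant Density}
In this subsection and the next, $\lesssim$ hides a fixed power of $\Lambda$, and $\delta=h^{(1+s)/2}$. Note that $h\le\delta\le\sqrt h$.

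\begin{lemma}\label{lem:corr}
Under the hypotheses of Proposition~\ref{prop:energy}, there are a probability density $\rho$ with $|\rho/\pi-1|\lesssim\delta$ and a smooth vector field $J$ such that, at all points within distance $1$ of $\cG$,
\[
|\rho Q-\rho-h\dv J|\le h^{10}\pi,\qquad|J|+\sqrt h|\nabla J|\lesssim\delta^2\pi.
\]
\end{lemma}

\begin{proof}
\textbf{Step 0: calculus.} Let $H_t=e^{t\Delta}$, with kernel $\gamma_t$, and $H=H_h$. Choose an integer $n$ so that $\tau=nh$ is within a factor $2$ of $c\Lambda^{-2}$. For a tensor field $F$, write $F=O(W)$ if $|F|\lesssim We^{C\tau|b|^2}$ everywhere. By \eqref{holder},
\[
\pi(x+z)\le\pi(x)e^{b(x)\cdot z+|z|^{1+s}},\qquad|b(x+z)|\le|b(x)|+|z|^s.
\]
Gaussian integration therefore shows, for $t\le2\tau$ and bounded $j$, that
\begin{equation}\label{eq:c1}
F=O(\kappa\pi)\quad\Longrightarrow\quad bF=O(\kappa\pi),\qquad\nabla^jH_tF=O(\kappa t^{-j/2}\pi).
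\end{equation}
For $j\ge1$ the kernel $\nabla^j\gamma_t$ has integral zero. Subtracting the value at the centre and using \eqref{holder},
\begin{equation}\label{eq:c2}
\nabla^jH_t(b\pi),\ \nabla^jH_t(|b|^2\pi)=O(t^{\frac{s-j}2}\pi),\qquad b-Hb=O(h^{\frac s2}),\qquad\nabla Hb=O(h^{\frac{s-1}2}).
\end{equation}
Now expand $FQ(y)=\int\gamma_h(y-x-hb(x))F(x)\D x$ in the shift $hb(x)$. For $F=O(\kappa\pi)$ and $k\in\{1,2,3\}$,
\begin{equation}\label{eq:c3}
FQ=\sum_{j<k}\frac{(-h)^j}{j!}H\dv^j(b^{\otimes j}F)+h^kH_{h/2}\dv^kO(\kappa\pi).
\end{equation}
For the remainder we used $\gamma_h=\gamma_{h/2}*\gamma_{h/2}$ and $\gamma_{h/2}(z-\lambda hb)\le\gamma_{h/2}(z)e^{\lambda z\cdot b}$ for $0\le\lambda\le1$.

Let $\cN$ be the class of vector fields of the form
\[
O(\delta^2\pi)+\dv O(\delta^2\pi)+\dv^2O(h\delta\pi).
\]
It is preserved by $H_{h/2}$. Call $Y$ \emph{regular} if $Y=O(h\delta\pi)$ and $\nabla Y=O(\sqrt h\delta\pi)$. For regular $Y$, \eqref{eq:c2} gives
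\begin{equation}\label{eq:c4}
b\,\partial_iY=(b-Hb)\partial_iY-Y\partial_iHb+\partial_i(YHb)=O(\delta^2\pi)+\partial_iO(\delta^2\pi).
\end{equation}

\textbf{Step 1: the first corrector.} Put $\sigma=\pi+\sigma'$ with $\sigma'=-\frac h4|b|^2\pi$. Let $\rho_1=m\sigma$, where
\[
m=H_{\tau+h/2}-h\sum_{k=1}^n\Delta H_{kh}=H_{h/2}+\int_{h/2}^{\tau+h/2}w(t)\Delta^3H_t\D t.
\]
The second form is the error formula of the midpoint rule, with $0\le w\le h^2$. Since $\nabla\pi=b\pi$, this form and \eqref{eq:c2} give $\rho_1-\pi=O(\delta\pi)$. The first form telescopes:
\[
(H-I)m=h\Delta H+\int_{\tau+h/2}^{\tau+3h/2}w(t)\Delta^3H_t\D t.
\]
Applied to $\sigma$, the last integral is $hH_{h/2}\dv O(h^2\pi)$. By \eqref{eq:c3} with $k=3$, it follows that $\rho_1Q-\rho_1\in hH\dv X+hH_{h/2}\dv\cN$, where
\[
X=\nabla\sigma-b\,m\sigma+\tfrac h2\dv(b\otimes b\,\pi)=\tfrac h2b\Delta\pi-b(m-I)\pi-b(m-I)\sigma'.
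\]
Here we used $\nabla\sigma-b\sigma=-\frac h4\pi\nabla|b|^2=-\frac h2(\nabla\pi\cdot\nabla)b$.

\textbf{Step 2: $X\in\cN$.} We have $(m-I)\sigma'=\dv Y$ with $Y=\int_0^{h/2}\nabla H_t\sigma'\D t+\int w\nabla\Delta^2H_t\sigma'\D t$. This $Y$ is regular by \eqref{eq:c2}, so $b(m-I)\sigma'\in\cN$ by \eqref{eq:c4}.

For the other two terms, write $U\equiv U'$ if $U-U'=\dv O(\delta^2\pi^2)+\dv^2(\pi Y)$ with $Y$ regular. This implies $(U-U')/\pi\in\cN$, by \eqref{eq:c4} and the identity $\pi^{-1}\partial_i(\pi F)=(\partial_i+b_i)F$. Let $p_t=H_t\pi$. It remains to show that
\begin{equation}\label{eq:goal}
\int_0^{h/2}\Delta p_t\nabla\pi\D t+\int_{h/2}^{\tau+h/2}w(t)\Delta^3p_t\nabla\pi\D t\equiv\frac h2\Delta\pi\nabla\pi.
\end{equation}
We have $\nabla p_t=O(\pi)$, and $\nabla^kp_t=O(t^{(1+s-k)/2}\pi)$ for $k\ge2$. With $S(v)=v\otimes v-\frac12|v|^2I$, scalar functions $F,G$ satisfy
\begin{equation}\label{eq:ids}
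G\nabla\Delta F-\Delta G\nabla F=2\dv(G\nabla^2F)-\Delta(G\nabla F),\qquad\Delta F\nabla F=\dv S(\nabla F).
\end{equation}
For $F=p_u$ and $G=\Delta^jp_{t-u}$, the left side of the first identity is $\partial_u(G\nabla F)$. Integrating over $0<u<t/2$ gives, for $j\in\{1,3\}$,
\begin{gather*}
\Delta^jp_t\nabla\pi=\Delta^jp_{t/2}\nabla p_{t/2}+\dv M_t+\Delta Y_t,\\
M_t=O(t^{1+s-j}\pi^2),\qquad Y_t=O(t^{\frac{3+s}2-j}\pi^2),\qquad\nabla Y_t=O(t^{1+\frac s2-j}\pi^2).
\end{gather*}
When $j=3$, the first term on the right is itself of the form $\dv M_t+\Delta Y_t$ with these bounds. To see this, apply the first identity in \eqref{eq:ids} with $F=p_{t/2}$ and $G=\Delta^2p_{t/2}$, and the second with $F=\Delta p_{t/2}$. After the time integrations in \eqref{eq:goal}, the three bounds become $\delta^2\pi^2$, $h\delta\pi^2$ and $\sqrt h\delta\pi^2$ for both values of $j$. So the left side of \eqref{eq:goal} is $\equiv\int_0^{h/2}\dv S(\nabla p_{t/2})\D t$.

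For $0\le u\le h$, the function $e=p_u-p_h$ satisfies $e=O(\delta\pi)$ and $\nabla e=O(\delta h^{-1/2}\pi)$. The entries of $S(\nabla p_u)-S(\nabla p_h)$ are combinations of $\partial_ie\,\partial_ke$ and of $\partial_ip_h\,\partial_ke=\partial_k(e\,\partial_ip_h)-e\,\partial_i\partial_kp_h$. Hence $h\dv S(\nabla p_u)\equiv h\dv S(\nabla p_h)$, uniformly in $u$. Using this for $u=t/2$ and for $u=0$ proves \eqref{eq:goal}.

\textbf{Step 3: removing the higher divergences.} We now have
\[
\rho_1Q-\rho_1=hH_{h/2}\dv O(\delta^2\pi)+\phi,\qquad\phi=hH_{h/2}\big(\dv^2O(\delta^2\pi)+\dv^3O(h\delta\pi)\big).
\]
Add $\zeta=\sum_{k<n}H^k\phi$ to $\rho_1$. This replaces $\phi$ by $H_\tau\phi+(\zeta Q-H\zeta)$, and $H_\tau\phi=hH_{h/2}\dv O(\delta^2\pi)$. By \eqref{eq:c1}, $\zeta=O(\delta^2\pi)+\dv Y$ with $Y$ regular. So \eqref{eq:c4} and \eqref{eq:c3} with $k=2$ show that the new residual has the same form as the old one, without the $\dv^3$ term.

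Repeat the correction once. This time $\zeta=O(\delta^2\pi)$, and we use \eqref{eq:c3} with $k=1$. We obtain $\rho_2=\pi+O(\delta\pi)$ with $\rho_2Q-\rho_2=h\dv J$ and $J=H_{h/2}O(\delta^2\pi)$.

Let $\cG'$ be the set of points within distance $2$ of $\cG$. The weight $e^{C\tau|b|^2}$ is bounded there. Take $\rho$ proportional to $\pi+(\rho_2-\pi)1_{\cG'}$, and normalize $J$ by the same factor. At a point within distance $1$ of $\cG$, the cutoff affects $\rho_2Q$ only through jumps of length at least $1$. By the Gaussian tail bound, these contribute at most $h^{11}\pi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
Take $\rho$ from Lemma~\ref{lem:corr}, and let $p=a/(a-1)$.

\paragraph{Step 1: a nearly symmetric truncation.}
Let $\ell(x,y)=\ln(Q(x,y)/P_h(x,y))$ and $\Omega_1=\{(x,y)\in A\times A:|x-y|\le R\}$. Since $P_h$ is reversible,
\[
\ell(x,y)-\ell(y,x)=\ln\frac{\pi(x)Q(x,y)}{\pi(y)Q(y,x)}=V(y)-V(x)+\frac{b(x)+b(y)}2\cdot(y-x)+\frac h4\big(|b(y)|^2-|b(x)|^2\big).
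\]
On $\Omega_1$ this has absolute value at most $CR^{1+s}\lesssim\delta$. Let $\Omega$ be the symmetric subset of $\Omega_1$ on which $|\ell(x,y)|\le1$ and $|\ell(y,x)|\le1$.

For $x\in A$, the set $\{y:|\ell(x,y)|>1/2\}$ has mass at most $h^{20}$ under both $Q(x,\cdot)$ and $P_h(x,\cdot)$. This follows from Lemma~\ref{lem:step}(ii) with $|\lambda|$ about $50\ln(1/h)$, by the inequalities of Jensen and Markov. Apply Schur's test on $\Omega_1\setminus\Omega$, and Lemma~\ref{lem:step}(i) off $\Omega_1$. It follows that $Q1_{\Omega^c}$ has norm at most $h^{10}$ on $L^p(\rho)$. On $\Omega$, the kernel $\Gamma(x,y)=\rho(x)Q(x,y)1_\Omega(x,y)$ satisfies
\begin{equation}\label{eq:Gam}
\tfrac13\le\frac{\Gamma(x,y)}{\pi(x)P_h(x,y)}\le3,\qquad|\Gamma(x,y)-\Gamma(y,x)|\lesssim\delta\,\pi(x)P_h(x,y).
\end{equation}

\paragraph{Step 2: dissipation.}
Put $g_0=f_k^{a/2}$, $g=f_{k+1}^{a/2}$, $F=\rho(g_0^2)$ and $F'=\rho(g^2)$. We may assume $F<\infty$, and then $F'<\infty$ because $Q$ is bounded on $L^p$. We have $F'=\iint\rho(x)Q(x,y)f_k(x)f_{k+1}(y)^{a-1}$. Restrict the integral to $\Omega$, and use the AM--GM inequality in the form $auv^{a-1}\le u^a+(a-1)v^a-(u^{a/2}-v^{a/2})^2$. With $\kappa(x)=\int Q(x,y)1_{\Omega^c}(x,y)\D y$, this gives
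\begin{equation}\label{eq:young}
F'+\mathcal E\le F+(a-1)\mathcal I(g^2)+ah^{10}(F+F'),
\end{equation}
where
\[
\mathcal E=\iint\Gamma(x,y)(g_0(x)-g(y))^2+\rho\big(\kappa(g_0^2+g^2)\big),\qquad\mathcal I(G)=\iint\Gamma(x,y)(G(y)-G(x)).
\]
Define $\kappa_P$ and $\mathcal E_P$ in the same way, with $(\pi,P_h)$ in place of $(\rho,Q)$. Step 1 gives $\kappa_P\le3\kappa+h^{20}$, so $\mathcal E\ge c\,\mathcal E_P-h^{10}(F+F')$. Since $\Omega$ is symmetric and $g_0,g\ge0$,
\[
\mathcal E_P\ge\|g_0\|_2^2+\|g\|_2^2-2\langle g_0,P_hg\rangle\ge\|g\|_2^2-\|P_hg\|_2^2\ge\cD(g).
\]

\paragraph{Step 3: the term $\mathcal I(g^2)$.}
Let $\tilde\cD=\cD(g)+h^{10}\|g\|_2^2$, $\chi=(1-\operatorname{dist}(\cdot,\cG))_+$ and $u=g1_{\cG^c}$. By \eqref{eq:split} and Lemma~\ref{lem:agmon}, $\|u\|_2^2+\|g_11_{\cG^c}\|_2^2\le C\tilde\cD/h$. The function $G=(1-\chi)g^2$ satisfies, on $\Omega$,
\[
|G(y)-G(x)|\le|g(y)-g(x)|(u(x)+u(y))+R(u(x)^2+u(y)^2).
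\]
Only the antisymmetric part of $\Gamma$ contributes to $\mathcal I$. So \eqref{eq:Gam} gives
\[
|\mathcal I((1-\chi)g^2)|\lesssim\delta\big(\cD(g)^{1/2}\|u\|_2+R\|u\|_2^2\big)\lesssim h^{s/2}\tilde\cD.
\]
On the support of $\chi$ we have $\kappa\le h^{10}$. By Lemma~\ref{lem:corr} and \eqref{eq:split},
\begin{align*}
\mathcal I(\chi g^2)&\le\int(\rho Q-\rho)\chi g^2\D x+h^{10}F'\\
&\le-h\int J\cdot\nabla(\chi g_1^2)\D x+h\int\chi(g^2-g_1^2)\dv J\D x+Ch^{10}F'\ \lesssim\ \sqrt h\,\delta^2(F'\tilde\cD)^{1/2}+h^{10}F'.
\end{align*}
The hypothesis on $h$ makes $h^{s/2}$ smaller than any required negative power of $\Lambda$. Hence $(a-1)\mathcal I(g^2)\le\frac c2\cD(g)+\Lambda^Ch\delta^4F'$. Substituting this in \eqref{eq:young} proves the proposition.\qed

\subsection{Proof of Theorem \ref{thm:upper}}
We fix $C_0$ large and then $C_1$ large. Under a PI, the terms containing $r_*$ are absent below. The bounds of order $q'$, which are the only use of $Nh\le4T$, are then not needed.

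\paragraph{The step size $h_1$.}
Split the $N$ steps into $J$ blocks, each of duration between $3qB$ and $7qB$. By Proposition~\ref{prop:op}, over one block LMC differs from the diffusion by at most $\kappa=\sqrt\eps/(C_0q')^4$ in operator norm on $L^2$, $L^q$ and $L^{q'}$. At the endpoints of blocks, the ratio $f=\mu_k/\pi$ therefore satisfies
\[
\|f\|_{q'}\le e^{\kappa J+(1-1/q')\Delta_0}\le e^{\Delta_0+1}.
\]
Let $a\in\{2,q\}$. We have $r_*^{1/a-1/q'}\le\eps^{1/a}/(C_0qe^{\Delta_0})$. By \eqref{eq:decay}, one block takes $z=\|f-1\|_a$ to at most $z/2+30\eps^{1/a}/(C_0q)$. Since $J\ge T/(7qB)$, at step $N$ we have $\|f-1\|_a\le\eps^{1/a}/(4q)$. For $x\ge-1$,
\[
(1+x)^q\le1+qx+2q^2x^2+(2q|x|)^q.
\]
Taking $x=f-1$ gives $\pi(f^q)\le1+\eps$.

\paragraph{The step size $h_2$.}
Let $\delta=h^{(1+s)/2}$. Proposition~\ref{prop:energy} applies, with growth factor at most $1+\kappa h/B$ for $\kappa=\eps/(C_0q')^4$. Also $\Lambda^C\delta\le\sqrt\eps$ for any prescribed $C$. The case $a=q'$ gives $\rho(f_k^{q'})\le2e^{4\kappa T/B+(q'-1)\Delta_0}\le6e^{q'\Delta_0}$ for $k\le N$.

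Put $z_k=\rho(f_k^q)-1$ and $g=f_k^{q/2}$. As in \cite{VW}, H\"older's inequality gives $\rho(g)^2\le(1+z_k)^{(q-2)/(q-1)}$, so $\var_\rho(g)\ge z_k/q$. Use \eqref{eq:split} and apply \eqref{eq:wpiu} to $g_1$ with $u=2q'/q$. This gives
\[
z_k/q\le2\var_\pi(g)\le CBh^{-1}\cD(g)+C\eps(C_0q)^{-q}.
\]
The case $a=q$ of Proposition~\ref{prop:energy} now reads
\[
\Big(1+\frac{ch}{qB}\Big)z_{k+1}\le\Big(1+\frac{\kappa h}B\Big)z_k+\frac hB\cdot\frac{C\eps}{(C_0q)^2}.
\]
Since $z_0\le2e^{q\Delta_0}$ and $Nh\ge T$, we get $z_N\le\eps/2$.

It remains to pass from $\rho$ to $\pi$. Let $w=\rho/\pi$ and $f=f_N$. From $f^q-1-q(f-1)\ge0$ we get $\rho(|f^q-1|)\le z_N+q\sqrt{z_N}$. Therefore
\[
\pi\big((\mu_N/\pi)^q\big)=z_N+\rho\big((f^q-1)(w^{q-1}-1)\big)+\pi(w^q)\le1+\frac\eps2+\Lambda^C(\delta\sqrt\eps+\delta^2)\le1+\eps.
\]
In both cases $R_q(\mu_N\|\pi)\le\eps$.\qed

\section{Proofs of Section \ref{sec:lower}}\label{app:lower}
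\subsection{The Ratchet}
Here ``periodic'' means having the period of $\cos x$, and means are taken over one period. We first choose a function that is to be a martingale for LMC, and then solve for the drift.

\begin{lemma}\label{lem:ratchet}
For $h\le c$ there are a function $\varphi:\R\to\R$ and periodic drifts $b_v$, $|v|\le1$, such that:
\begin{enumerate}
\item[(i)] $\E\varphi(x+hb_v(x)+\sqrt{2h}\,\xi)=\varphi(x)+hv$ for $\xi\sim N(0,1)$, and $|\varphi(x)-x|+|\varphi'(x)|\le C$.
\item[(ii)] $b_v$ is bounded and $s$-H\"older with constants $C$. Moreover $c\le\partial_vb_v\le C$ and $|\partial_v^2b_v|\le C$.
\item[(iii)] The mean of $b_0$ is $-\gamma_0$, where $ch^{1+s}\le\gamma_0\le Ch^{1+s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega=\lceil h^{-1/2}\rceil$ and $\delta=Kh^{(1+s)/2}$, with $K$ a large constant. Take $h$ so small that $\delta\le\sqrt h$; the constants in $O(\cdot)$ then do not depend on $K$. Define
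\[
p=1+\tfrac12\sin x,\qquad a=1+\cos x,\qquad\psi'=p+\delta a\cos\omega x,\qquad\psi(0)=0.
\]
Since $\psi(x)-x$ is a trigonometric polynomial, $\varphi=e^{-h\Delta}\psi$ is well defined. Set
\[
b_v(x)=h^{-1}\big(\psi^{-1}(\varphi(x)+hv)-x\big).
\]
The identity in (i) holds by construction.

Let $G(k)=(e^{hk^2}-1)/k$, and write $G=O(\sqrt h)$ and $G'=O(h)$ for its value and derivative at $\omega$. Expanding $G(\omega\pm1)$ gives
\[
D:=\frac{\varphi-\psi}h=-\frac{e^h-1}hp'+\frac\delta h\big(Ga\sin\omega x-G'a'\cos\omega x\big)+\delta\sqrt h\,E(x),
\]
where $E$ has frequencies $\omega\pm1$ and bounded coefficients. So $D,\psi''=O(1)$ and $D',\psi'''=O(\delta/h)$. The equation $\psi(x+hb_v)=\psi(x)+h(D+v)$ then gives $b_v-(v-p')/p=O(\delta/\sqrt h)$ and $\partial_xb_v=O(\delta/h)$. These two bounds imply the H\"older bound. Also $\partial_vb_v=1/\psi'(x+hb_v)$. This proves (i) and (ii).

For (iii), Taylor's formula gives
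\[
b_0=\frac D{\psi'}-\frac{hD^2\psi''}{2\psi'^3}+O(h\delta).
\]
Expand the two explicit terms in powers of $\delta$. The terms of order zero have mean zero, because they are odd under the reflection that preserves $p$. The terms of order three and higher are $O(\delta^3/\sqrt h)=o(\delta^2)$. A smooth function of $x$ times a nonconstant harmonic of $\omega x$ has mean smaller than any power of $h$, and this disposes of order one. At order two, the nonoscillating part is
\[
\delta^2\Big[\frac{G'}h\frac{aa'}{2p^2}-\frac{a^2p'}{2p^3}\Big(1+\frac{G^2}{2h}+G\omega\Big)\Big]+O(\delta^2\sqrt h).
\]
By integration by parts, $aa'/p^2$ and $a^2p'/p^3$ have the same mean $I$. By the reflection symmetry, $I$ is the mean of $\cos^2x/p^3$, so $I>0$. As $h\to0$ we have $G'/h\to e+1$, $G^2/h\to(e-1)^2$ and $G\omega\to e-1$. Since $h\delta\le\delta^2/K$, the mean of $b_0$ is
\[
\delta^2\Big[\frac I2\Big(1-\frac{(e-1)^2}2\Big)+O(1/K)+o(1)\Big].
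\]
As $(e-1)^2>2$, taking $K$ large and then $h$ small proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:unstable}}
\paragraph{Reductions.}
It suffices to construct targets with H\"older constant at most $C$, since a fixed dilation changes $h$ and $\beta$ by constant factors. Let $\lambda^2=d^{(1-s)/(1+s)}$. A product of at most $d$ one-dimensional targets with bounded H\"older and Poincar\'e constants, dilated by $\lambda$, has H\"older constant at most $C$ and Poincar\'e constant at most $C\lambda^2$. So a one-dimensional example extends to $\R^d$: multiply it and its initialization by $d-1$ dilated copies of the density proportional to $1/\cosh x$. The law of total variance shows that \eqref{wpi} is preserved.

We use two standard facts. The first is Hardy's inequality. If a density on an interval is $e^{-U+O(1)}$ with $U'(x)\operatorname{sgn}(x-x')\ge\gamma$, then $\int(g-g(x'))^2\D\pi\le C\gamma^{-2}\int g'^2\D\pi$ on every subinterval containing $x'$. The second is that, by Cauchy--Schwarz, $R_q(\mu\|\pi)\le\eps$ implies
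\begin{equation}\label{eq:test}
|\mu(g)-\pi(g)|\le\sqrt{2\eps\var_\pi(g)}.
\end{equation}

\paragraph{A target with a hidden tail.}
Let $b^\circ$ be a bounded, H\"older, periodic drift with mean $-\gamma\in[-1,0)$, and let $x_*=\ln(C/(r\gamma))$. Take $b=-\tanh$ on $(-\infty,x_*-1]$ and $b=b^\circ$ on $S=[x_*,\infty)$, and use a convex interpolation in between. Up to bounded errors, $V=|x|$ to the left of $x_*$ and $V=x_*+\gamma(x-x_*)$ on $S$. Thus $cr\le\pi(S)\le r$. Hardy's inequality on $\R$ gives a PI with constant $C/\gamma^2$. On $(-\infty,x_*]$ it gives $\var(g)\le C\|g'\|_2^2+r\osc(g)^2$. Hence
\begin{equation}\label{eq:member}
\beta(r)\ge C/\gamma^2\quad\Longrightarrow\quad\pi\in\cP(\beta).
\end{equation}

\paragraph{Part (a).}
Take $b^\circ=-\gamma$ with $\gamma^2=C/B$. Since $r\le e^{-\Delta_0}$, there is $\mu_0\le e^{\Delta_0}\pi$ with $\mu_0\ge\frac12e^{\Delta_0}\pi$ on $[x_*+1/\gamma,\infty)$. While it stays in $S$, LMC is a Brownian motion with drift $-\gamma$, observed at multiples of $h$. Started beyond $x_*+1/\gamma$, this motion stays in $S$ up to time $t$ with probability at least $ce^{-C\gamma^2t}$, by scaling and the Markov property. So $z=\mu_N(S)/\pi(S)\ge ce^{\Delta_0-C\gamma^2Nh}$.

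On the other hand, $x^q-1-q(x-1)\ge(x-1)_+^q$ for $x\ge0$. By Jensen's inequality, $\pi(S)(z-1)_+^q\le C\eps$, so $z\le Ce^{\Delta_0-u}$. The two bounds on $z$ give (a).

\paragraph{Part (b).}
Define $\omega$ by $d\omega^{-2-2s}=200\eps$; it is large since $\eps\le c$. The density $\pi_1\propto(1+\omega^{-1-s}\cos\omega x)/\cosh x$ has bounded H\"older and Poincar\'e constants, and $\pi_1(\cos\omega x)\ge\omega^{-1-s}/4$. Let $\pi=\mu_0$ be $\pi_1^{\otimes d}$ dilated by $\lambda$.

After undoing the dilation, the coordinates are independent LMC chains with step $h/\lambda^2$. Each step ends with a Gaussian convolution, so at step $N\ge1$ each coordinate has $|\E\cos\omega x|\le e^{-h\omega^2/\lambda^2}$. If this were at most $\omega^{-1-s}/8$, additivity of $R_2$ would give $R_2(\mu_N\|\pi)\ge d\omega^{-2-2s}/128>\eps$. Hence $h\le C\lambda^2\omega^{-2}\ln\omega$, which is (b). In particular, $h$ is small enough for Lemma~\ref{lem:ratchet}.

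\paragraph{Part (c) and Corollary \ref{cor:unstable}.}
Take $b^\circ=b_v$ with $v=c\gamma_0$, so that $\gamma\in[\gamma_0/2,\gamma_0]$, and let $\mu_0=\pi$. While the chain is in $S$, the process $M_k=\varphi(x_k)-khv$ is a martingale. Its increments are sub-Gaussian with variance proxy $Ch$. The maximal inequality for the exponential supermartingale shows that, with probability at least $1/2$, we have $M_k\ge M_0-khv/2-C/v$ for all $k$ up to the exit from $S$.

On this event, a chain started beyond $x_*+C'/\gamma$ stays in $S_k=[x_*+khv/2,\infty)$ for all $k$. These starting points have mass at least $cr$. So $\mu_k(S_k)\ge cr$, whereas $\pi(S_k)\le Cre^{-c\gamma^2kh}$. Therefore
\begin{equation}\label{eq:escape}
R_2(\mu_k\|\pi)\ge\ln\frac{\mu_k(S_k)^2}{\pi(S_k)}\ge c\gamma^2kh-\ln(C/r).
\end{equation}
If $\beta$ is unbounded, choose any small $r$ for which \eqref{eq:member} applies. This proves Corollary~\ref{cor:unstable}.

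For (c), recall that $\gamma^2\asymp h^{2+2s}$ and $u\le\ln(1/r)$. If $B<C/\gamma^2$, the claim is immediate. Otherwise $\pi\in\cP(\beta)$, and \eqref{eq:escape} with (a) gives $\gamma^2uB\le C\ln(1/r)$.

\paragraph{Part (d).}
Let $w=C'\max\{B^{-1/2},\gamma_0\}$ with $C'$ large. By (b) and $B\ge1/\eps$, the number $w$ is small. Take $b(x)=b_{v(x)}(x)$ with $v(x)=-w\tanh(w\varphi(x))$. This drift is H\"older by Lemma~\ref{lem:ratchet}(ii). Let $\bar c\asymp1$ be the mean of $\partial_vb_v|_{v=0}$. Expanding in $v$ and integrating the periodic factor by parts,
\[
V(x)=\text{(bounded periodic function)}+\gamma_0x+\bar c\ln\cosh(wx)+O(w)+\int_0^xO(w^2).
\]
Hardy's inequality gives a PI with constant $C/w^2\le B$. Substituting $y=wx$ and averaging the periodic factor, we get
\[
\pi(\tanh(w\varphi))=\frac{\int\tanh(y)\,e^{-\gamma_0y/w}\cosh(y)^{-\bar c}\D y}{\int e^{-\gamma_0y/w}\cosh(y)^{-\bar c}\D y}+O(w)\le-\frac{c\gamma_0}w+Cw.
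\]
By Lemma~\ref{lem:ratchet}(i),
\[
\mu_N(\varphi)-\mu_{2N}(\varphi)=hw\sum_{k=N}^{2N-1}\mu_k(\tanh(w\varphi)).
\]
We have $\var_\pi(\varphi)\le C/w^2$, and $Nhw^2\ge c$ by (a). So \eqref{eq:test} gives $|\pi(\tanh(w\varphi))|\le C\sqrt\eps$, and thus $\gamma_0/w\le C(\sqrt\eps+w)$. For small $\eps$ this excludes $w=C'\gamma_0$. Hence $w=C'B^{-1/2}\le C'\sqrt\eps$ and $\gamma_0\le C\sqrt{\eps/B}$, which is (d).

\paragraph{Part (e).}
Let $B'=c\min\{B,d/\ln d\}\ge1$. Take $V$ radial, with radial derivative
\[
V'(t)=\min\{1,t^2/d\}\Big(\frac{d-1}t+\frac{t-2\sqrt d}{B'}\Big).
\]
Both $V''$ and $V'(t)/t$ are bounded, so $\nabla V$ is $C$-Lipschitz. The radius has density proportional to $e^{-U}$, where $U=(t-2\sqrt d)^2/(2B')$ for $t\ge\sqrt d$ and $U'\le-c\sqrt d/B'$ for $t<\sqrt d$. So $\pi(|x|<\sqrt d)\le Cd^{-2}$, and by Hardy's inequality the radius has Poincar\'e constant at most $CB'$. Condition on the direction and use the PI on the sphere, as in \cite{Bob}. This shows that $\pi$ has Poincar\'e constant at most $CB'+\pi(|x|^2)/(d-1)\le B$.

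One step of LMC changes $\E|x_k|^2$ by $h\mu_k(\Phi)$, where $\Phi=2d-2x\cdot\nabla V+h|\nabla V|^2$. Since $\pi(x\cdot\nabla V)=d$, Cauchy--Schwarz gives $\pi(\Phi)\ge hd^2/\pi(|x|^2)\ge chd$. From $x\cdot\nabla V=d-1+tU'(t)$ and the form of $U$,
\[
\var_\pi(\Phi)\le C(d/B'+h^2d^2),\qquad\var_\pi(|x|^2)\le CdB'.
\]
Average over $N\le k<2N$ and apply \eqref{eq:test}:
\[
chd\le C\sqrt\eps\Big(\sqrt{d/B'}+hd+\frac{\sqrt{dB'}}{Nh}\Big).
\]
By (a), $Nh\ge cB'$. For small $\eps$ we conclude that $h\le C\sqrt{\eps/(dB')}$.\qed

\section{Auxiliary Lemmas}\label{app:aux}
We use the notation of \eqref{eq:scales}, and assume that $q'h$ and $q'\eta\ln(1/h)$ are small. Throughout, $a\ge2$ and $p=a/(a-1)$.

\begin{lemma}\label{lem:step}
Write $z=y-x$ and $w=hb(x)$, and let $\Omega_0=\{(x,y):|z|^2+|w|^2\le R^2\}$.
\begin{enumerate}
\item[(i)] For $a\le2q'$, the operator $Q$ is bounded on $L^p(\pi)$, and the kernel $e^{|w|^2/R^2}Q(x,y)1_{\Omega_0^c}$ has norm at most $h^{20}$ there. Also $\Omega_0\subset A\times A$.
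\item[(ii)] Let $t\le h$. On paths over $[0,t]$ started at $x$, let $Z$ be the density of the diffusion with respect to the process $x+ub(x)+\sqrt2W_u$. Under the latter, $\E Z^\lambda\le\exp(C\lambda^2\eta^2(1+|w|^2/R^2))$ for $1\le|\lambda|\le c/\eta$.
\item[(iii)] For $a\le q'$, the operators $1_{A^c}Q$, $Q1_{A^c}$ and $1_{A^c}P_h$ have norm at most $h^{10}$ on $L^p(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The norm of a kernel $k$ on $L^p(\pi)$ is the norm of $\pi(x)^{1/p}k(x,y)\pi(y)^{-1/p}$ on $L^p(\mathrm dx)$. We have $V(y)-V(x)\le-w\cdot z/h+1+|z|^2$ and
\[
-\frac{|z-w|^2}{4h}-\frac{w\cdot z}{ph}\le-\frac{|z|^2+|w|^2}{2ah}.
\]
So the conjugated kernel of $e^{|w|^2/R^2}Q$ is at most $e(2a)^{d/2}e^{-(|z|^2+|w|^2)/(8ah)}$ times the $N(0,4ahI)$ density at $z$. Young's convolution inequality and the choice of $R$ give both norm bounds. On $\Omega_0$ we have $h|b(y)|\le R+hR^s\le2R$.

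(ii) By Girsanov's theorem, $Z=e^{M-\langle M\rangle/2}$ for a martingale $M$ with
\[
\langle M\rangle\le h\sup_{u\le h}|ub(x)+\sqrt2W_u|^{2s}\le\eta^2\Big(1+\frac{2|w|^2+4\sup_{u\le h}|W_u|^2}{R^2}\Big).
\]
Now use $\E Z^\lambda\le(\E e^{3\lambda^2\langle M\rangle})^{1/2}$, the bound $\E\exp(\sup_{u\le h}|W_u|^2/R^2)\le C$, and Jensen's inequality.

(iii) The claims about $Q$ follow from (i). Let $p_0=2a/(2a-1)$. For $x\notin A$, H\"older's inequality and (ii) give $|P_h\varphi|^{p_0}\le e^{|w|^2/R^2}Q|\varphi|^{p_0}$. Apply (i) on $L^{p/p_0}$, whose conjugate exponent is $2a-1$.
\end{proof}

For the last two lemmas we split $b=b_1+b_2$, with $b_1$ smooth and $1$-Lipschitz and $|b_2|\le3$. To do so, restrict $b$ to a maximal $1$-separated set, on which it is $1$-Lipschitz. Then extend it by Kirszbraun's theorem and mollify.

\begin{lemma}\label{lem:reg}
Let $t\le1$ and $u>0$, and let $\lesssim$ hide a factor $a^C$.
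\begin{enumerate}
\item[(i)] If $u\le1$, then $\|[P_uf]_t\|_a\lesssim\sqrt{t/u}\,\|f\|_a$.
\item[(ii)] If $\varphi\in C_c^\infty$, $\|\varphi\|_p=1$ and $v=\nabla P_u\varphi$, then $\|v\|_p\lesssim u^{-1/2}$ and $\|[v]_t\|_p\lesssim\sqrt t(u^{-1}+u^{-1/2})$.
\item[(iii)] A real function that is $s$-H\"older with constant $1$ has variance at most $Ct^s$ under $P_t(x,\cdot)$ and $Q_t(x,\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P^1_t$ be the semigroup of the diffusion with drift $b_1$. Up to time $1$, the Girsanov density between the two diffusions has bounded moments of each fixed order, positive or negative.

(i) Bismut's formula gives $|\nabla P_u^1f|\le Cu^{-1/2}(P_u^1|f|^{3/2})^{2/3}$. Iterating $P_u=P_u^1+\int_0^uP^1_{u-u'}(b_2\cdot\nabla P_{u'})\D u'$ gives the same bound for $|\nabla P_uf|$. After a change of measure, $|\nabla P_uf|\le Cu^{-1/2}(P_uf^2)^{1/2}$. Next, $[F]_t$ is half the difference of a forward and a backward martingale, each with bracket $2\int_0^t|\nabla F(X_{t'})|^2\D t'$ \cite{LZ}. The Burkholder--Davis--Gundy inequality gives $\|[F]_t\|_a\lesssim\sqrt t\|\nabla F\|_a$. Take $F=P_uf$.

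(ii) By Stein's theorem \cite{Ste}, a symmetric Markov semigroup extends to analytic contractions on $L^p$ in a sector of angle of order $1/a$. So $\|\cL P_u\|_{p\to p}\lesssim1/u$. For $\psi>0$ we have, as in \cite{CD},
\[
\|\nabla\psi\|_p^2\le\|\psi\|_p^{2-p}\int\psi^{p-2}|\nabla\psi|^2\D\pi\le\frac{\|\psi\|_p\|\cL\psi\|_p}{p-1}.
\]
Splitting into positive and negative parts gives $\|\nabla P_u\|_{p\to p}\lesssim u^{-1/2}$ for all $u>0$.

Now let $\psi=P_u\varphi$, $w=|v|^{p-2}v$ and $I=\int|v|^{p-2}|\nabla v|^2\D\pi$. At zeros of $v$, replace $|v|$ by $(|v|^2+\epsilon)^{1/2}$ and let $\epsilon\to0$. Because $b$ is a gradient, $\partial_i\cL\psi=\cL v_i+\nabla b^{(i)}\cdot v$, where $b^{(i)}$ is the $i$-th coordinate of $b$. Multiply by $w_i$, sum and integrate. In the part containing $b_2$, integrate by parts:
\[
\int w_i\nabla b_2^{(i)}\cdot v\D\pi=-\int b_2^{(i)}(w_i\cL\psi+\nabla w_i\cdot v)\D\pi.
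\]
We obtain
\[
(p-1)I\le\|v\|_p^{p-1}\big(\|\nabla\cL\psi\|_p+\|v\|_p+3\|\cL\psi\|_p\big)+3I^{1/2}\|v\|_p^{p/2}.
\]
Hence $I\|v\|_p^{2-p}\lesssim(u^{-1}+u^{-1/2})^2$. The field $\zeta=|v|^{p/2-1}v$ satisfies $\|[\zeta]_t\|_2^2\le2t\|\nabla\zeta\|_2^2\le2tI$. Since $v=|\zeta|^{2/p-1}\zeta$, H\"older's inequality gives $\|[v]_t\|_p\le C\|[\zeta]_t\|_2\|v\|_p^{1-p/2}$.

(iii) By inf-convolution, the function is within $t^{s/2}$ of a $t^{(s-1)/2}$-Lipschitz function. Both $Q_t(x,\cdot)$ and $P_t^1(x,\cdot)$ are images of Wiener measure under maps that are $C\sqrt t$-Lipschitz in the Cameron--Martin norm. Gaussian concentration bounds the fourth central moment under each by $Ct^{2s}$. A change of measure gives the claim for $P_t$.
\end{proof}

The last lemma is an estimate of Agmon type \cite{Agm}.

\begin{lemma}\label{lem:agmon}
For $g\in H^1(\pi)$, we have $\|g1_{\cG^c}\|_2^2\le\|\nabla g\|_2^2+h^{10}\|g\|_2^2$.
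\end{lemma}
\begin{proof}
By density we may take $g\in C_c^\infty$. Let $G=12d+10\ln(1/h)$, $\psi=\min\{1,e^{|b_1|-G}\}$ and $Y=-\psi b_1/2$. Note that $|\nabla\psi|\le\psi$. Expanding $\|\nabla g-gY\|_2^2\ge0$ and integrating by parts,
\[
\|\nabla g\|_2^2\ge\int g^2\big(-|Y|^2-\dv Y-Y\cdot b\big)\D\pi\ge\int g^2\psi\Big(\frac{|b_1|^2}4-2|b_1|-\frac d2\Big)\D\pi.
\]
Outside $\cG$ we have $|b_1|\ge G$, so the weight of $g^2$ is at least $1$. The weight is negative only where $|b_1|\le10d$, and there it is at least $-5de^{10d-G}\ge-h^{10}$.
\end{proof}

\end{document}
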